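\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title[Ruzsa's conjecture for polynomials: a short proof]{A short proof of the analogue of Ruzsa's conjecture for polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ruzsa from 1971 predicts that an integer sequence which preserves congruences and is $O(\theta^n)$ for some $\theta<e$ is given by a polynomial. Bell and Nguyen established an analogue over $\bF_q[t]$ using two auxiliary polynomials and a theorem on $S$-unit equations. We prove their theorem directly by Lagrange interpolation. A variant of the argument removes the logarithmic loss in their growth condition.
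\end{abstract}

\maketitle

\section{Introduction}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,\ldots\}$. In its strong form, Ruzsa's conjecture says that a map $f:\N_0\rightarrow\Z$ is a polynomial as soon as:
\begin{itemize}
\item[(P1)] $f(n+p)-f(n)$ is divisible by $p$ for all primes $p$ and all $n\in\N_0$;
\item[(P2)] $\displaystyle\limsup_{n\to\infty}\vert f(n)\vert^{1/n}<e$.
\end{itemize}
Hall \cite{Hal71} and Ruzsa \cite{Ruz71} obtained the conclusion with $e-1$ in place of $e$. Their idea is that the $n$-th finite difference of $f$ is divisible by every prime up to $n$, and for large $n$ it is too small to be a non-zero integer with this property. The constant was raised to $e^{0.66}$ by Perelli and Zannier \cite{PZ84} and to $e^{0.75}$ by Zannier \cite{Zan96}; see \cite{Del25} for more recent progress.

We turn to polynomials over a finite field $\bF$ with $q$ elements. Put $\cA=\bF[t]$ and $\cK=\bF(t)$, and extend the degree to $\cK$ by $\deg(A/B)=\deg(A)-\deg(B)$, with $\deg(0)=-\infty$. The symbols $\cA_n$, $\cA_{<n}$, and $\cA_{\leq n}$ stand for the sets of elements of $\cA$ of degree equal to, less than, and at most $n$. A \emph{prime} is from now on a monic irreducible element of $\cA$, and $\cP^+_{\leq x}$ is the set of primes of degree at most $x$. We say that $f:\cA\rightarrow\cA$ is a \emph{polynomial map} if some $F\in\cK[X]$ satisfies $f(A)=F(A)$ for all $A\in\cA$. The counterpart of (P1) is:
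\begin{itemize}
\item[(P3)] $f(A)\equiv f(B)\bmod P$ whenever $P$ is a prime and $A\equiv B\bmod P$.
\end{itemize}
Our purpose is to give a short proof of the main result of \cite{BN21}:

\begin{theorem}[Bell--Nguyen]\label{thm:main}
Suppose that $f:\cA\rightarrow\cA$ satisfies (P3) and that
\begin{equation}\label{eq:growth}
\deg(f(A))<\frac{q^{\deg(A)}}{27q\deg(A)}
\end{equation}
for all $A$ of sufficiently large degree. Then $f$ is a polynomial map.
\end{theorem}

The proof in \cite{BN21}, which is the only earlier one we know, first constructs an algebraic relation between $A$ and $f(A)$ and deduces that $\deg(f(A))$ grows at most linearly. It then constructs a second auxiliary function, shows that it vanishes at all high powers of a polynomial $U$ by estimating the radical of $(U^n-1)\cdots(U^{n-m}-1)$, and spreads this vanishing to $\cA$ with a theorem on $S$-unit equations in positive characteristic.

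Our proof uses none of these steps. For $n\in\N$ and $A\in\cA_n$, we study the sum
\begin{equation}\label{eq:S}
S(A)=\sum_{B\in\cA_{<n}}\frac{f(A)-f(B)}{A-B}.
\end{equation}
It has a small denominator and a very negative degree, so it is zero for large $n$. By Lagrange's formula, this means that the polynomial interpolating $f$ on $\cA_{<n}$ also takes the correct value at $A$. The only fact about the distribution of primes that we need is that $t^{q^k}-t$ is the product of the primes whose degree divides $k$ \cite[Theorem~3.20]{LN97}. The whole proof is in Section~\ref{sec:proof}.

Bell and Nguyen asked whether a function larger than $q^{\deg(A)}/\deg(A)$ is admissible in \eqref{eq:growth}. In Section~\ref{sec:larger}, which is not needed for Theorem~\ref{thm:main}, we change one polynomial in the argument and obtain:

\begin{theorem}\label{thm:larger}
Let $0<c<q^{-3}$. Suppose that $f:\cA\rightarrow\cA$ satisfies (P3) and that $\deg(f(A))\leq cq^{\deg(A)}$ for all $A$ of sufficiently large degree. Then $f$ is a polynomial map.
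\end{theorem}

This is best possible apart from the range of $c$, since the example in \cite[Section~1]{BN21} shows that the statement fails for $c=2$.

The plan of showing that an interpolation error is too small to be non-zero is that of Hall and Ruzsa; see also O'Desky's treatment in terms of divided differences \cite{ODe20}. Over $\cA$, vanishing is deduced from divisibility by all primes of small degree in \cite[Lemma~2.1]{BN21}. Interpolation on the sets $\cA_{<n}$ goes back to Carlitz \cite{Car35,Car40}, and Wagner \cite{Wag74,Wag76} applied Carlitz's polynomials to congruence-preserving maps. The passage from a vanishing moment to the smallness of a sum such as \eqref{eq:S} is a familiar device in Pad\'e approximation. The observation that connects these ideas is that, in positive characteristic, (P3) and the growth condition force such moments to vanish.

\section{A vanishing sum of difference quotients}\label{sec:proof}
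The congruence condition is used only through the next lemma.

\begin{lemma}\label{lem:congruences}
Let $f:\cA\rightarrow\cA$ be any map satisfying (P3) and let $n\geq 2$.
\begin{itemize}
\item[(a)] Every prime of degree less than $n$ divides $\sum_{B\in\cA_{<n}}f(B)$. In particular, this sum is zero if its degree is less than $q^{n-1}$.
\item[(b)] If $A\in\cA_n$ and $\deg(S(A))<-n^2q^{n/2}$, then $S(A)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $P$ be a prime with $\deg(P)<n$. The map $f$ is constant modulo $P$ on each residue class modulo $P$. Each class contains exactly $q^{n-\deg(P)}$ elements of $\cA_{<n}$, and this number is zero in $\bF$. So $P$ divides the sum. It follows that $t^{q^{n-1}}-t$ divides the sum, which gives the second assertion.

(b) Let $E$ be the product of the $P^n$ for $P\in\cP^+_{\leq n/2}$. There are fewer than $2q^{n/2}$ monic polynomials of degree at most $n/2$, so $\deg(E)\leq n^2q^{n/2}$. Let $B\in\cA_{<n}$ and let $P$ be a prime factor of $A-B$ of multiplicity $k$. If $k=1$, then $P$ divides $f(A)-f(B)$ by (P3). If $k\geq 2$, then $P^k$ divides $E$, because $k\deg(P)\leq n$. Thus $A-B$ divides $E\cdot(f(A)-f(B))$. Therefore $E\cdot S(A)$ is an element of $\cA$ of negative degree, so it is zero.
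\end{proof}

\begin{proposition}\label{prop:vanishing}
Under the hypotheses of Theorem~\ref{thm:main}, we have $S(A)=0$ for all $A$ of sufficiently large degree.
\end{proposition}
\begin{proof}
Let $n$ be large, fix $A\in\cA_n$, and put
$$h=\frac{q^{n-1}}{27n}\quad\text{and}\quad J=\lceil 2h\rceil.$$
Since $h$ is non-decreasing in $n$ and tends to infinity, \eqref{eq:growth} gives $\deg(f(B))\leq h$ for all $B\in\cA_{\leq n}$. The map
$$B\mapsto (f(A)-f(B))(A^{J-1}+A^{J-2}B+\cdots+B^{J-1})$$
satisfies (P3), and its values on $\cA_{<n}$ have degree at most $h+(J-1)n\leq 3hn<q^{n-1}$. By Lemma~\ref{lem:congruences}(a), these values add up to zero. As the second factor equals $(A^J-B^J)/(A-B)$, this says that
$$S(A)=\sum_{B\in\cA_{<n}}\frac{f(A)-f(B)}{A-B}\cdot\frac{B^J}{A^J}.$$
In every term we have $\deg(B/A)\leq -1$, hence $\deg(S(A))\leq h-J\leq -h$. For large $n$ we have $h>n^2q^{n/2}$, and Lemma~\ref{lem:congruences}(b) gives $S(A)=0$.
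\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_n\in\cK[X]$ be the unique polynomial of degree less than $q^n$ in $X$ that agrees with $f$ on $\cA_{<n}$, and let $A\in\cA_n$. Lagrange's formula for the polynomial $f(A)-F_n(X)$, evaluated at $X=A$, reads
$$f(A)-F_n(A)=\sum_{B\in\cA_{<n}}(f(A)-f(B))\prod_{C\neq B}\frac{A-C}{B-C}
=\frac{\prod_{C}(A-C)}{\prod_{C\neq 0}C}\,S(A).$$
Here $C$ runs over $\cA_{<n}$, and we used that $\prod_{C\neq B}(B-C)=\prod_{C\neq 0}C$ because $\cA_{<n}$ is an additive group. By Proposition~\ref{prop:vanishing}, there is $N$ such that for every $n\geq N$ the polynomial $F_n$ agrees with $f$ on $\cA_n$ too, so $F_{n+1}=F_n$ by uniqueness. Hence $F_N$ agrees with $f$ on all of $\cA$.
\end{proof}

\section{A result under a weaker bound}\label{sec:larger}
To prove Theorem~\ref{thm:larger}, we replace the power $X^J$ in the proof of Proposition~\ref{prop:vanishing} by one of Carlitz's polynomials. For $m\in\N$, define
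$$G(X)=\prod_{C\in\cA_{<m}\setminus\{0\}}(X-C),\qquad W(X)=XG(X),\qquad D=G(0).$$
The facts below are classical \cite{Car35,Car40}, and we include their proofs.

\begin{lemma}\label{lem:Carlitz}
With this notation:
\begin{itemize}
\item[(a)] $W(X+Y)=W(X)+W(Y)$;
\item[(b)] $D$ divides $G(A)$ for every $A\in\cA$;
\item[(c)] $\deg(D)>(m-2)q^m$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) As a polynomial in $X$, the difference $W(X+Y)-W(X)-W(Y)$ has degree less than $q^m$ and vanishes at the $q^m$ points of $\cA_{<m}$.

(b) Let $P$ be a prime, $k\in\N$, and $r=\deg(P^k)$. If $r\geq m$, then $P^k$ divides no element of $\cA_{<m}\setminus\{0\}$. If $r<m$, then it divides exactly $q^{m-r}-1$ of them, while at least $q^{m-r}-1$ of them are congruent to $A$ modulo $P^k$. Summing over $k$, we see that the multiplicity of $P$ in $G(A)$ is at least its multiplicity in $D$.

(c) For $1\leq i\leq m$, exactly $q^m-q^i$ elements of $\cA_{<m}$ have degree at least $i$. So $\deg(D)=\sum_{i=1}^m(q^m-q^i)>(m-2)q^m$.
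\end{proof}

We also use the prime number theorem for $\cA$ \cite[Theorem~2.2]{Ros02}: the product of the primes of degree $k$ has degree $q^k+O(q^{k/2})$.

\begin{proof}[Proof of Theorem~\ref{thm:larger}]
Let $n$ be large, fix $A\in\cA_n$, and put $m=n-3$ and $h=cq^n$. Then $h<q^m$, and $\deg(f(B))\leq h$ for all $B\in\cA_{\leq n}$. The sum
$$T=\sum_{B\in\cA_{<n}}(f(A)-f(B))\,G(A-B)$$
has degree at most $h+nq^m<(m+4)q^m$. It is divisible by $D$ thanks to Lemma~\ref{lem:Carlitz}(b). Its summand satisfies (P3) as a function of $B$, so by Lemma~\ref{lem:congruences}(a) it is also divisible by every prime of degree $m$, $m+1$, or $m+2$. None of these primes divides $D$. Thus $T$ has a divisor of degree at least
$$(m-2)q^m+(1+q+q^2)q^m-O(q^{m/2})\geq(m+5)q^m-O(q^{m/2}),$$
where the implied constant depends only on $q$. This forces $T=0$ for large $n$.

By Lemma~\ref{lem:Carlitz}(a), we have $G(A-B)=(W(A)-W(B))/(A-B)$. So the equation $T=0$ becomes
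$$S(A)=\sum_{B\in\cA_{<n}}\frac{f(A)-f(B)}{A-B}\cdot\frac{W(B)}{W(A)}.$$
Since $\deg(W(A))=nq^m$ and $\deg(W(B))\leq(n-1)q^m$, we get
$$\deg(S(A))\leq h-q^m=-(q^{-3}-c)q^n.$$
Lemma~\ref{lem:congruences}(b) now shows that $S(A)=0$ for large $n$. This is the conclusion of Proposition~\ref{prop:vanishing}, which is all that the interpolation argument at the end of Section~\ref{sec:proof} requires.
\end{proof}

\section{A remaining question}
Theorem~\ref{thm:larger} determines the order of growth at which non-polynomial maps satisfying (P3) first appear, but not the constant. Let $d_n$ be the sum of the degrees of the primes in $\cP^+_{\leq n}$. The following sharp form is proposed in \cite[Section~4]{BN21}.

\begin{question}[Bell--Nguyen]
Let $0<\epsilon<1$. If $f:\cA\rightarrow\cA$ satisfies (P3) and $\deg(f(A))\leq(1-\epsilon)d_{\deg(A)}$ for all $A$ of sufficiently large degree, must $f$ be a polynomial map?
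\end{question}

Since $d_n\leq q+\cdots+q^n<q^{n+1}/(q-1)$, Theorem~\ref{thm:larger} gives a positive answer when $1-\epsilon<(q-1)/q^4$. We do not settle the question for the other values of $\epsilon$.

\end{document}
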